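# Stochastic decomposition for norm-symmetric survival functions: a classification by valuated matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai and Wang showed that $(1-\|x\|_p)_+^{d-1}$ is the survival function of a random point on the $\ell_p$-sphere times an independent finite mixture of beta distributions. We determine all norms, and more generally all positively homogeneous functions $N$, for which a survival function $\varphi(N(x))$ splits into an independent radius and direction. They are the $\ell_p$-norms composed with a max-linear map whose range is a tropical linear space. They are therefore described by valuated matroids, and the $\ell_p$-norm belongs to the free matroid. For each of them we find all symmetric measures and the law with minimal association. The beta mixture persists, with the dimension replaced by the rank, on a parameter range that we determine exactly. No regularity of $N$ is assumed: we prove that every $N$ admitting a symmetric probability law is a power transform of a stable tail dependence function.

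*Keywords:* Archimax copula, max-infinitely divisible, stable tail dependence function, valuated matroid.

*MSC 2020:* 60E05, 62H05, 05B35.

## 1. Introduction

Let $d\ge2$ and $[d]=\{1,\dots,d\}$. A *gauge* is a Borel function $N:[0,\infty)^d\to[0,\infty)$ that is positive off the origin and satisfies $N(tx)=tN(x)$ for $t\ge0$. The letter $N$ always denotes a gauge that equals one at the unit vectors, which can be arranged by rescaling the coordinates. A non-zero measure $\mu$ on $(0,\infty)^d$ is *$N$-symmetric* with *generator* $\varphi$ if
$$\mu\big((x,\infty)\big)=\varphi\big(N(x)\big)<\infty,\qquad x\in[0,\infty)^d\setminus\{0\}.\tag{1}$$
A random vector is $N$-symmetric if its law is. Operations on vectors act on each coordinate. We write $\beta_{a,b}$ for the beta distribution, with $\beta_{a,0}=\delta_1$.

Let $p\ge1$ and $\theta=1/p$, and let $U^{(1)}$ be uniform on the unit simplex. Mai and Wang [14, Theorem 4] proved that $(1-\|x\|_p)_+^{d-1}$ is the survival function of $V\,(U^{(1)})^\theta$, where the independent factor $V$ has law $\sum_{i=1}^d a_i^{(d)}\beta_{d+1-i,\,i-1}$. The weights are given by $a_1^{(1)}=1$ and
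$$a_i^{(k)}=a_i^{(k-1)}\,\theta\,\frac{k-i}{k-1}+a_{i-1}^{(k-1)}\Big(1-\theta\,\frac{k-i+1}{k-1}\Big),\qquad 1\le i\le k,\tag{2}$$
with $a_0^{(k-1)}=a_k^{(k-1)}=0$. For $N=\|\cdot\|_p$ and every $d$-monotone generator, this gives an explicit factorization
$$\mu=\int_{(0,\infty)}\Pr(\rho\,U\in\cdot\,)\,\nu(\mathrm d\rho),\qquad N(U)=1,\tag{3}$$
in which the direction $U$ does not depend on the generator.

We extend this theorem to the largest class of gauges for which (3) is possible. Let $C=(c_{ki})$ be a non-negative $n\times d$ matrix without zero rows or columns, and put
$$(C\odot x)_k=\max_{i\in[d]}c_{ki}x_i,\qquad T_C=\{C\odot x:\ x\in[0,\infty)^d\}.$$
We call $C$ *matroidal* if the following elimination property holds.

> **(E)** If $u,v\in T_C$ and $u_k=v_k>0$, then there is $w\in T_C$ with $w_k=0$, $w\le\max(u,v)$, and $w_l=\max(u_l,v_l)$ whenever $u_l\ne v_l$.

After taking negative logarithms, (E) says that $T_C$ is a tropical linear space, that is, the set of vectors of a valuated matroid; see [16, Theorem 3.4] and [11, Section 2.1]. A matroidal matrix has a rank $r\le d$, which we define after Lemma 5.

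Our main result, Theorem 6, states that an $N$-symmetric random vector with independent radius and direction exists if and only if
$$N(x)=\|C\odot x\|_p\quad\text{for a matroidal matrix }C\text{ and some }p\in(0,\infty).\tag{4}$$
In that case every $N$-symmetric measure, finite or not, factors as in (3). Theorem 8 shows that, for $r\ge2$, the function $(1-N^q)_+^{\alpha-1}$ is a survival function precisely when $q\le p$ and $\alpha\ge r$. The associated random vector is
$$V^{1/q}\,U,\qquad V\sim\sum_{i=1}^r a_i^{(r)}\beta_{r+1-i,\ \alpha-r-1+i},\qquad\theta=q/p.$$
The theorem of Mai and Wang corresponds to the identity matrix and $q=1$.

The class (4) contains, for instance, norms built from the cuts of any connected graph. Its only differentiable members are the functions $\|\cdot\|_p$. Its permutation invariant members are the functions $\|\cdot\|_p$, $0<p\le\infty$, and one further family,
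$$N(x)=\Big(x_{[1]}^p+\frac{x_{[2]}^p}{d-1}\Big)^{1/p},\tag{5}$$
where $x_{[1]}\ge x_{[2]}$ are the two largest coordinates.

Section 2 reviews earlier work and collects standard tools. Section 3 determines the gauges for which (1) has a solution. Section 4 proves the classification. Section 5 treats the beta mixture, minimal association and simulation. One analytic lemma is proved in the Appendix.

## 2. Background on norm symmetry

For $N=\|\cdot\|_1$, the factorization (3) is due to McNeil and Nešlehová [15] for probability measures, and to Genest, Nešlehová and Rivest [7] for exponent measures. Charpentier et al. [2] allow $N$ to be any stable tail dependence function. For $d$-monotone $\varphi$ they obtain a representation $RS$, where $S$ has survival function $(1-N)_+^{d-1}$. The vector $S$ lies in the unit ball, and its length and direction are in general dependent. For $d=2$, the conditional law of the radius and exact simulation are treated in [8, 1, 13]. Ressel [18] characterizes the $\ell_p$-norms among stable tail dependence functions by analytic properties. We are not aware of an earlier classification of the gauges that admit (3).

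**Remark 1 (Generators need not be $d$-monotone).** It is stated in [14] that the generator of an $\ell_p$-norm symmetric measure must be $d$-monotone. This fails for $p>1$: the vector $(U^{(1)})^{1/p}$ has the generator $(1-t^p)_+^{d-1}$, which is not convex. The statements in [14] about arbitrary laws and minimal association should therefore be read within the class of $d$-monotone generators. Their Theorem 4 is unaffected. We place no restriction on the generator.

For $\emptyset\ne I\subset[d]$ and $0<x\le y$, put
$$\nabla_I^{x,y}F=\sum_{J\subset I}(-1)^{|J|}F(y_J,x_{J^c}),$$
where $(y_J,x_{J^c})$ agrees with $y$ on $J$ and with $x$ elsewhere. Call $F$ *$\nabla$-positive* if all these differences are non-negative. Survival functions have this property. We use three standard facts.

* **(F1)** A continuous $\nabla$-positive function on $(0,\infty)^d$ that tends to zero whenever a coordinate tends to infinity is the survival function of a unique measure on $(0,\infty)^d$.
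* **(F2)** Products of non-negative $\nabla$-positive functions are $\nabla$-positive, by the Leibniz rule for differences. Hence $e^F$ is $\nabla$-positive if $F$ is: on a given box, add a constant to make $F\ge0$ and expand the exponential.
* **(F3)** Let $q>0$. If $\exp(-N^q)$ is the survival function of $X$, then $X^{-q}$ is max-stable. Its spectral representation [17, Proposition 5.11] gives a random vector $A\ge0$ with
$$N(x)^q=\mathrm E\Big[\max_{i\in[d]}(A_ix_i)^q\Big],\qquad x\ge0.\tag{6}$$

Condition (6) says that $x\mapsto N(x^{1/q})^q$ is a stable tail dependence function. Conversely, suppose that (6) holds, and define on $(0,\infty]^d\setminus\{\infty\}$ the measure
$$\Lambda=\int_0^\infty\Pr(\rho/A\in\cdot\,,\ A\neq0)\,q\rho^{q-1}\,\mathrm d\rho .$$
It satisfies $\Lambda(tD)=t^q\Lambda(D)$, and it is determined by $\Lambda(\{y:y\not>x\})=N(x)^q$. Let $\Pi$ be a Poisson random measure with mean measure $\Lambda$, and let $X$ be the coordinatewise minimum of its points. Then
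$$\Pr(X>x)=\exp\big(-N(x)^q\big).\tag{7}$$

Since $\Lambda(y_i\le t)=t^q$, each $X_i$ is almost surely attained by exactly one point. Let $K_I$ be the number of distinct points that attain the $X_i$ with $i\in I$, and put
$$K=K_{[d]},\qquad U=X/N(X).$$
The variable $K$ is the number of blocks in the hitting scenario studied in [19, 3, 4].

## 3. Gauges that admit a symmetric survival function

We first show that (6) is forced by (1).

**Lemma 1 (Automatic regularity).** *If an $N$-symmetric measure $\mu$ exists, then $N$ is non-decreasing and continuous. In particular, $\|x\|_\infty\le N(x)\le N(\mathbf 1)\|x\|_\infty$, and $\mu(N>\varepsilon)<\infty$ for all $\varepsilon>0$.*

*Proof.* The function $\varphi(t)=\mu(z_1>t)$ is non-increasing and non-zero, and it vanishes at infinity. If $\varphi(at)\ge\varphi(bt)$ for all $t>0$, then iteration shows that $a\le b$. Applied to $a=N(x)$ and $b=N(y)$ with $x\le y$, this gives monotonicity.

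For $x\ne0$, let $\gamma=\lim_{\varepsilon\downarrow0}N(x+\varepsilon\mathbf 1)$. By monotone convergence,
$$\varphi(tN(x))=\lim_{\varepsilon\downarrow0}\varphi(tN(x+\varepsilon\mathbf 1))\le\varphi(t\gamma),$$
so $\gamma=N(x)$. Continuity follows, because all points near $x$ lie between $(1-\varepsilon)x$ and $x+\varepsilon\mathbf 1$. The bounds on $N$ follow from monotonicity, and they give $\mu(N>\varepsilon)\le d\,\varphi(\varepsilon/N(\mathbf 1))$. ∎

The next lemma allows us to replace an arbitrary generator by a power function.

**Lemma 2 (Passing to exponentials).** *Let $m\ge1$ be an integer, and let $\psi\in C^\infty(\mathbb R)$ be non-increasing and non-zero with $\psi(\infty)=0$. For $h\in(0,1]$, let $\mathcal L_h$ be the set of functionals $Lg=\sum_{j=0}^m\lambda_jg(t_j)$ such that*
$$t_j\in[0,h],\qquad \sum_j\lambda_j=0,\qquad L\psi(t+\cdot)\ge0\quad\text{for all }t\in\mathbb R.$$

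*(i) If $\psi$ is bounded, there are $h,q>0$ with $L(e^{q\,\cdot})\le0$ for all $L\in\mathcal L_h$.*

*(ii) In general, there are $h>0$ and $s\ge0$ with $Lg_s\ge0$ for all $L\in\mathcal L_h$, where $g_s(t)=-\int_0^te^{-su}\,\mathrm du$.*

*Proof.* See the Appendix. ∎

**Theorem 3 (Existence).**

*(i) An $N$-symmetric random vector exists if and only if (6) holds for some $q>0$ and some random vector $A\ge0$.*

*(ii) An $N$-symmetric measure exists if and only if there is one with generator $t^{-s}$ for some $s>0$.*

*Proof.* Sufficiency follows from (7) in (i), and is trivial in (ii).

For necessity, let $\varphi$ be a generator. Let $\psi$ be the convolution of $\psi_0(t)=\varphi(e^t)$ with a smooth, compactly supported probability density. For $I\ne\emptyset$ and $0<x\le y\le e^hx$, define
$$Lg=\nabla_I^{x,y}\,g\big(\log N(\cdot)-\log N(x)\big).$$
This functional has at most $2^d$ nodes, which lie in $[0,h]$ by Lemma 1, and its coefficients sum to zero. With $\rho=e^t/N(x)$,
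$$L\psi_0(t+\cdot)=\nabla_I^{\rho x,\rho y}(\varphi\circ N)\ge0 .$$
Convolution preserves this inequality, so $L\in\mathcal L_h$ for $m=2^d$.

In case (i), Lemma 2 gives $\nabla_I^{x,y}(-N^q)\ge0$ whenever $y\le e^hx$. These differences are additive under subdivision of boxes, so $-N^q$ is $\nabla$-positive. By (F2), (F1) and Lemma 1, $\exp(-N^q)$ is the survival function of a probability measure. Now (F3) applies.

In case (ii), the same argument shows that $N^{-s}$ is $\nabla$-positive if $s>0$, and that $-\log N$ is $\nabla$-positive if $s=0$. In the latter case $N^{-1}$ is $\nabla$-positive by (F2). We conclude by (F1). The identity (1) extends to the boundary of the orthant by continuity of $N$. ∎

For example, the norm $x_{[1]}+x_{[2]}$ in dimension three admits no symmetric measure. Indeed, on the cube from $\mathbf 1$ to $(1+\varepsilon)\mathbf 1$, the third difference of $N^{-s}$ is $2^{-s}-3(2+\varepsilon)^{-s}+2(2+2\varepsilon)^{-s}$, which is negative for small $\varepsilon$.

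**Remark 2 (Characteristic functions).** The corresponding question for characteristic functions is Eaton's problem [6]. Koldobsky [9] proved that the gauge must then embed in $L_0$. In Theorem 3(i), maxima replace linear forms and the exponent is strictly positive.

## 4. Gauges that admit a stochastic decomposition

We need two auxiliary results. For the first, assume (6), let $X,K,U$ be as in Section 2, and define the polynomials
$$P_k(s)=\prod_{j=1}^{k-1}\Big(1+\frac sj\Big),\qquad Q_w(s)=\mathrm E\big[P_K(s/q)\,\big|\,U=w\big].$$
Part (i) below is a Palm calculation of the kind used in [3, 4]. Its bivariate form goes back to [8].

**Lemma 4 (The radius given the direction).**

*(i) Given $(K,U)$, the variable $N(X)^q$ is gamma distributed with shape $K$ and scale one.*

*(ii) If $Z$ is $N$-symmetric, then $Z/N(Z)\sim U$, and for almost every $w$,*
$$\mathrm E\big[N(Z)^s\,\big|\,Z/N(Z)=w\big]=Q_w(s)\,\mathrm E[Z_1^s],\qquad s\in\mathrm i\mathbb R.$$

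*(iii) Suppose that $Q_U$ almost surely equals a fixed polynomial $Q$. Then $U$ is $N$-symmetric with $\mathrm E[U_1^s]=1/Q(s)$ for $s\in\mathrm i\mathbb R$, and every $N$-symmetric measure has the form (3).*

*Proof.* (i) Restrict $\Lambda^{\otimes k}/k!$ to the tuples in which every member is the strict minimizer in some coordinate. Let $\Lambda_k$ be its image under the coordinatewise minimum. The multivariate Mecke formula [10, Theorem 4.4] gives
$$\Pr(K=k,\ X\in D)=\int_De^{-N(z)^q}\,\Lambda_k(\mathrm dz),\qquad D\subset(0,\infty)^d\text{ Borel}.\tag{8}$$
We have $\Lambda_k(tD)=t^{kq}\Lambda_k(D)$. In the coordinates $\rho=N(z)$ and $w=z/N(z)$, the measure $\Lambda_k$ is therefore the product of $\rho^{kq-1}\mathrm d\rho$ and a measure in $w$, which is finite by (8). This proves (i).

(ii) For $x\ne0$, put $\tau_x(z)=\min_{i:x_i>0}z_i/x_i$. A vector $Z$ is $N$-symmetric if and only if $N(x)\tau_x(Z)\sim Z_1$ for all $x\ne0$. Hence $\mathrm E[\tau_x(X)^s]=\Gamma(1+s/q)N(x)^{-s}$. By (i), we also have $\mathrm E[N(X)^s\mid K,U]=\Gamma(1+s/q)P_K(s/q)$. Together these give
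$$\mathrm E\big[\tau_x(U)^s\,Q_U(s)\big]=N(x)^{-s},\qquad s\in\mathrm i\mathbb R.\tag{9}$$

Let $f$ be a smooth function that is integrable together with all its derivatives. In the coordinates $t=\log N(z)$ and $w=z/N(z)$, define the finite signed measure
$$\mu_f(\mathrm dt,\mathrm dw)=\big(Q_w(-\partial_t)f\big)(t)\,\mathrm dt\,\Pr(U\in\mathrm dw).$$
Integration by parts and (9) yield $\int(N(x)\tau_x)^s\,\mathrm d\mu_f=\int e^{st}f(t)\,\mathrm dt$. By uniqueness of Fourier transforms,
$$\mu_f\big((x,\infty)\big)=\int_{\log N(x)}^\infty f(t)\,\mathrm dt.\tag{10}$$

Now let $G$ be standard normal and independent of $Z$, and let $f$ be the density of $G+\log Z_1$. By (10), $e^GZ$ has law $\mu_f$. Integrate $b(w)e^{st}$, for bounded Borel $b$, and cancel $\mathrm E[e^{sG}]$ to obtain
$$\mathrm E\big[b(Z/N(Z))\,N(Z)^s\big]=\mathrm E\big[b(U)Q_U(s)\big]\,\mathrm E[Z_1^s].$$
The case $s=0$ identifies the law of the direction, and the conditional formula follows. By continuity in $s$, the exceptional null set can be chosen independently of $s$.

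(iii) The first assertion follows from (9). Let $\mu$ be $N$-symmetric, and let $\mu^\eta$ be its convolution in the coordinate $t$ with a smooth, compactly supported probability density $\eta$. The survival function of $\mu^\eta$ is $\psi(\log N)$ for a smooth function $\psi$.

Given $0<x<y$, choose $f\in C_c^\infty(\mathbb R)$ equal to $-\psi'$ near $[\log N(x),\log N(y)]$. By (10), the survival functions of $\mu^\eta$ and $\mu_f$ differ by a constant on $[x,y]$, so the two measures agree on $(x,y]$. Thus $\mu^\eta$ is the product of $Q(-\partial_t)(-\psi')\,\mathrm dt$ and the law of $U$.

Consequently, for each Borel set $D$, the locally finite measures $\mu(t\in\cdot\,,\,w\in D)$ and $\Pr(U\in D)\,\mu(t\in\cdot)$ have the same convolution with every $\eta$. They are equal, which is (3). ∎

Next, consider $N=\|C\odot\cdot\|_p$ for a matrix $C$ that need not be matroidal. Then (6) holds with $q=p$. The measure $\Lambda$ is the sum over $k\in[n]$ of the images of $p\rho^{p-1}\mathrm d\rho$ under $\rho\mapsto(\rho/c_{ki})_{i\in[d]}$. Conversely, by homogeneity, every $\Lambda$ carried by finitely many rays has this form. Only the first point belonging to each row matters, so
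$$X_i=\min_{k\in[n]}\frac{\xi_k^{1/p}}{c_{ki}},\qquad \xi_1,\dots,\xi_n\text{ iid standard exponential}.\tag{11}$$

For $t\in(0,\infty)^n$ and a non-zero vector $u\ge0$, say that $k$ *leads* $u$ at $t$ if $u_k/t_k>u_l/t_l$ for all $l\ne k$. Let $B(t)$ be the set of indices that lead some column of $C$. If $k$ leads $C\odot x$, then it leads every column $i$ that attains $\max_ic_{ki}x_i$. So $B(t)$ is also the set of indices that lead some element of $T_C$.

Call $t$ *generic* if $c_{ki}/t_k\ne c_{li}/t_l$ whenever $k\ne l$ and $c_{ki}c_{li}>0$. In (11), the vector $\xi^{1/p}$ is almost surely generic, and $K=|B(\xi^{1/p})|$. The next lemma is in the spirit of the greedy characterization of valuated matroids by Dress and Wenzel [5].

**Lemma 5 (Counting leaders).** *The matrix $C$ is matroidal if and only if $|B(t)|$ is the same for all generic $t$.*

We call this common value the *rank* of $C$.

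*Proof.* Assume (E). In logarithmic coordinates, the non-generic points form finitely many hyperplanes, each fixing one ratio $t_k/t_l$. Any two generic points are joined by a path that crosses these one at a time. Let $t^0$ be a crossing point, belonging to the pair $k,l$.

At $t^0$, each column either has a leader, which persists nearby, or attains its largest ratio exactly at $k$ and $l$. If no column is of the second kind, $B$ does not change. Otherwise let $u$ be such a column. The values of $B$ on the two sides are then $B(t^0)\cup\{k\}$ and $B(t^0)\cup\{l\}$.

Suppose that $l$ leads some $v\in T_C$ at $t^0$. Scale $v$ so that $v_l=u_l$; then $v_k<u_k$. Eliminating the coordinate $l$ by (E) gives a vector led by $k$ at $t^0$. By symmetry, $B(t^0)$ contains both of $k,l$ or neither. So $|B|$ does not change.

Conversely, assume that $|B|$ is constant on generic points. Let $u,v\in T_C$ with $u_k=v_k>0$, and put $y=\max(u,v)$. The set $T_C$ contains zero and is closed under maxima. It therefore suffices to find, for each $l$ with $u_l\ne v_l$, some $w\in T_C$ with $w\le y$, $w_k=0$ and $w_l=y_l$.

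Say $u_l>v_l$, and let $\varepsilon>0$ satisfy $(1+\varepsilon)v_l<u_l$. Choose a generic $t$ such that:

* $t_j<\varepsilon$ if $y_j=0$;
* $1<y_j/t_j<1+\varepsilon$ if $y_j>0$;
* the ratio $y_j/t_j$ is largest at $j=l$ and second largest at $j=k$, both strictly.

Then $l$ leads $u$ and $k$ leads $v$, so $k,l\in B(t)$. Obtain a generic $t'$ from $t$ by lowering $t_k$ to a value below $\varepsilon$. Every column keeps its leader or acquires the leader $k$. Hence $B(t')\subset B(t)$, and equality holds by assumption. So $l$ leads some column $c$ at $t'$.

The same column works along a sequence $\varepsilon\to0$. Along it, $t'_k\to0$ and $t'_j\to y_j$ for $j\ne k$. From $c_j\le c_l\,t_j'/t_l'$ we get $c_k=0$ and $c_j\le c_l\,y_j/y_l$. Take $w=(y_l/c_l)\,c$. ∎

**Theorem 6 (Classification).** *For a gauge $N$, the following are equivalent.*

*(a) There are an $N$-symmetric random vector $Z$ and a gauge $M$ such that $M(Z)$ and $Z/M(Z)$ are independent.*

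*(b) $N$-symmetric measures exist, and all of them have the form (3) with the same random vector $U$.*

*(c) $N=\|C\odot\cdot\|_p$ for a matroidal matrix $C$ and some $p\in(0,\infty)$.*

*Proof.* **(c) ⇒ (b).** Take $q=p$. By Lemma 5, $K$ equals the rank $r$ almost surely. Hence $Q_U(s)=P_r(s/p)$, and Lemma 4(iii) applies.

**(b) ⇒ (a).** By Theorem 3(ii), (F1) and (F2), there is $s>0$ such that $N^{-js}$ is the survival function of a measure $\mu_j$ for every integer $j\ge1$. The radial measure $\nu_j$ in (3) is the image of $\mu_j$ under $N$. By homogeneity and Lemma 1, $\nu_j((\rho,\infty))=\gamma_j\rho^{-js}$ with $0<\gamma_j<\infty$. Thus (3) gives
$$\mathrm E\big[(N(x)\tau_x(U))^{js}\big]=1/\gamma_j,\qquad j\ge1.$$
Since $N(x)\tau_x(U)\le N(U)=1$, these moments determine its law, which therefore does not depend on $x$. So $U$ is $N$-symmetric, and (a) holds with $Z=U$ and $M=N$.

**(a) ⇒ (c).** If $N=\|\cdot\|_\infty$, take the single row $C=(1,\dots,1)$. Assume from now on that $N\ne\|\cdot\|_\infty$.

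By Theorem 3(i), the set of $q>0$ for which (6) holds is non-empty. It is bounded, because (6) implies $\|x\|_\infty\le N(x)\le\|x\|_q$. It contains its supremum $p$, by (7), (F1) and (F3). We use the Poisson construction with this largest exponent $q=p$.

*Step 1: $K$ is independent of $U$.* The vectors $Z/N(Z)$ and $Z/M(Z)$ are functions of each other, and $N(Z)=M(Z)/M(Z/N(Z))$. By Lemma 4(ii), for almost every $w$,
$$Q_w(s)\,\mathrm E[Z_1^s]=M(w)^{-s}\,\mathrm E[M(Z)^s],\qquad s\in\mathrm i\mathbb R.$$
For two such points $w,w'$, the entire functions $Q_w(s)M(w)^s$ and $Q_{w'}(s)M(w')^s$ agree for small imaginary $s$, and hence everywhere. Letting $s\to+\infty$ gives $M(w)=M(w')$, and then $Q_w=Q_{w'}=:Q$.

The polynomials $P_1,\dots,P_d$ are linearly independent. So the probabilities $\pi_k=\Pr(K=k\mid U)$ are constants. Let $r$ be the largest $k$ with $\pi_k>0$. Lemma 4(i) and Bayes' formula give
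$$\Pr(K=r\mid X)=\frac{\pi_rN(X)^{p(r-1)}/(r-1)!}{\sum_{k\le r}\pi_kN(X)^{p(k-1)}/(k-1)!}\ \ge\ \frac{\pi_r}{(r-1)!}\quad\text{on }\{N(X)\ge1\}.\tag{12}$$

*Step 2: $\pi_1=0$.* Suppose not. Then $Q\ge\pi_1>0$ on $[-p,0]$, so $Q>0$ on $[-p',0]$ for some $p'>p$. By Lemma 4(iii), the Laplace transform $\mathrm E[U_1^s]$ of $-\log U_1\ge0$ equals $1/Q(s)$ on the imaginary axis, and hence in the right half-plane.

By Landau's theorem [20, Chapter II, Theorem 5b], a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point. Therefore $\mathrm E[U_1^{-p'}]<\infty$. Since $U$ is $N$-symmetric,
$$\mathrm E\Big[\max_i(x_i/U_i)^{p'}\Big]=\mathrm E\big[\tau_x(U)^{-p'}\big]=N(x)^{p'}\,\mathrm E\big[U_1^{-p'}\big].$$
This gives (6) with exponent $p'>p$, a contradiction.

*Step 3: each face carries at most one ray.* Let $F_I$ be the set of points $y$ whose finite coordinates are exactly those in $I$. Fix $I$ with $\Lambda(F_I)>0$. By Step 2 and (8) with $k=1$, we have $I\ne[d]$. Define
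$$H_\varepsilon=\{X_i\le\varepsilon\text{ for }i\in I,\ X_j>1\text{ for }j\notin I\},\qquad D_\varepsilon=\{y:\min_iy_i\le\varepsilon\}.$$

By homogeneity, the points of $F_I$ with $y_i\le\varepsilon$ for all $i\in I$ have $\Lambda$-measure $\gamma\varepsilon^p$, where $\gamma>0$. The coordinates $X_j$ with $j\notin I$ depend only on the points outside $F_I$. Hence
$$\Pr(H_\varepsilon)\ge(1-e^{-\gamma\varepsilon^p})\,e^{-d}.$$
On $H_\varepsilon$ we have $N(X)\ge1$. By (12), $\Pr(K=r,\,H_\varepsilon)$ is at least a positive constant times $\varepsilon^p$ for small $\varepsilon$. On the other hand, $\Lambda(D_\varepsilon)\le d\varepsilon^p$, so
$$\Pr(K_I\ge2,\ H_\varepsilon)\le\Pr\big(\Pi(D_\varepsilon)\ge2\big)\le d^2\varepsilon^{2p}.$$
Since $K\le K_I+K_{I^c}$, it follows that $\Pr(K_{I^c}\ge r-1)>0$. For small $\delta>0$, the event
$$G_1=\{K_{I^c}\ge r-1,\ \Pi(D_\delta\setminus F_I)=0\}$$
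therefore has positive probability. It depends only on the points outside $F_I$.

Suppose that $\Lambda$ restricted to $F_I$ is not carried by one ray. Then, for some $i,j\in I$, the pairs $(y,y')\in F_I^2$ with $y_i/y_j<y'_i/y'_j$ have positive $\Lambda^{\otimes2}$-measure. After multiplying $y$ and $y'$ by suitable positive rationals, each such pair satisfies
$$y_i<\min(y_i',\delta),\qquad y_j'<\min(y_j,\delta).\tag{13}$$
Scaling preserves $\Lambda$-null sets, so the pairs satisfying (13) also have positive measure.

Let $G_2$ be the event that $\Pi$ has exactly two points in $D_\delta\cap F_I$ and that they satisfy (13) in some order. It has positive probability and is independent of $G_1$. On $G_1\cap G_2$, these two points attain $X_i$ and $X_j$, and at least $r-1$ further points attain coordinates outside $I$. So $K\ge r+1$ with positive probability, contrary to the definition of $r$.

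Thus $\Lambda$ is carried by finitely many rays. Consequently $N=\|C\odot\cdot\|_p$ for some matrix $C$, and (11) holds.

*Step 4: $C$ is matroidal.* Fix an assignment of leaders to the $d$ columns that uses $k$ distinct rows. On the event that this assignment occurs, $X$ is the image of $k$ of the variables $\xi_l^{1/p}$ under an injective linear map $\mathbb R^k\to\mathbb R^d$. Let $W$ be the union of the ranges of these maps over all assignments with $k<r$.

The set $W$ is a finite union of subspaces of dimension less than $r$, and $\xi^{1/p}$ has a density. Hence $\Pr(K=r,\ X\in W)=0$, and $\{K<r\}=\{U\in W\}$ almost surely. By Step 1 this event is independent of itself. Since $\pi_r>0$, it has probability zero.

Finally, $B$ is locally constant at generic points, and the density of $\xi^{1/p}$ is positive. So $|B(t)|=r$ for all generic $t$, and Lemma 5 completes the proof. ∎

**Corollary 7 (Differentiable and exchangeable cases).**

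*(i) A gauge that is differentiable on $(0,\infty)^d$ satisfies the conditions of Theorem 6 if and only if it is $\|\cdot\|_p$ with $0<p<\infty$.*

*(ii) A permutation invariant gauge satisfies them if and only if it is $\|\cdot\|_p$ with $0<p\le\infty$, or is given by (5) with $0<p<\infty$.*

*Proof.* (i) The function $N(x^{1/p})^p=\sum_k\max_ic_{ki}^p\,x_i$ is a sum of convex functions. It is differentiable only if every summand is, that is, only if every row has a single non-zero entry. The normalization of $N$ then gives $N=\|\cdot\|_p$. Conversely, the identity matrix is matroidal.

(ii) Let $N\ne\|\cdot\|_\infty$ satisfy the conditions. The measure $\Lambda$ in the preceding proof is permutation invariant and has at most one ray in each face. The rows of $C$ are therefore multiples of the indicators of all subsets of $[d]$ of certain sizes, with factors depending only on the size. Let $j$ and $j'$ be the smallest and largest of these sizes.

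The vector $t$ can place these subsets in any order, and $|B(t)|$ counts those that contain an index not covered earlier. Adding one new index at a time with sets of size $j$ gives the value $d-j+1$. A smallest cover by sets of size $j'$ gives $\lceil d/j'\rceil$. By Lemma 5,
$$d-j+1=\lceil d/j'\rceil\le1+\lceil(d-j)/j\rceil .$$
This forces $j\in\{1,d-1,d\}$, and then $j'=j$. The size $1$ gives $\|\cdot\|_p$, the size $d-1$ gives (5), and the size $d$ gives $\|\cdot\|_\infty$. Conversely, in these three cases $|B(t)|$ is constantly $d$, $2$ and $1$, respectively. ∎

## 5. Explicit representation and simulation

In rank one we have $Q=1$, so $U=\mathbf 1$ and $N=\|\cdot\|_\infty$. The next theorem covers all other gauges of Theorem 6.

**Theorem 8 (The beta mixture for a matroidal matrix).** *Let $N=\|C\odot\cdot\|_p$, where $C$ is matroidal of rank $r\ge2$. Let $U=X/N(X)$ with $X$ as in (11).*

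*(i) The survival function of $U$ is $(1-N^p)_+^{r-1}$. The $N$-symmetric measures are exactly the measures (3) with $\nu\neq0$ and $\nu((\varepsilon,\infty))<\infty$ for all $\varepsilon>0$.*

*(ii) Let $q>0$ and $\alpha>1$ be real. Then $(1-N^q)_+^{\alpha-1}$ is a survival function if and only if $q\le p$ and $\alpha\ge r$. In that case it is the survival function of $V^{1/q}U$, where $V$ is independent of $U$ and*
$$V\sim\sum_{i=1}^ra_i^{(r)}\,\beta_{r+1-i,\ \alpha-r-1+i},$$
*with the weights (2) for $\theta=q/p$.*

*(iii) Among all $N$-symmetric random vectors with continuous margins, $U$ has the pointwise smallest survival copula.*

*Proof.* (i) We have $Q(s)=P_r(s/p)$. By Lemma 4(iii), $U$ is $N$-symmetric and $\mathrm E[U_1^{ps}]=1/P_r(s)$, so $U_1^p\sim\beta_{1,r-1}$. The same lemma shows that every $N$-symmetric measure has the form (3). Conversely, (3) has the generator
$$\varphi(t)=\int\big(1-t^p/\rho^p\big)_+^{r-1}\,\nu(\mathrm d\rho),\tag{14}$$
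which is finite for all $t>0$ exactly under the stated condition on $\nu$.

(ii) By (i), a vector with the given survival function exists if and only if there is $V>0$, independent of $U$, with $VU_1^q\sim\beta_{1,\alpha-1}$. Equivalently,
$$\mathrm E[V^s]=P_r(\theta s)\,\frac{\Gamma(1+s)\,\Gamma(\alpha)}{\Gamma(\alpha+s)},\qquad s\in\mathrm i\mathbb R.\tag{15}$$
By Stirling's formula, the modulus of the right side is of order $|s|^{r-\alpha}$. Hence $\alpha\ge r$ is necessary. Moreover, (14) shows that $\varphi(t^{1/p})=(1-t^\theta)_+^{\alpha-1}$ is convex. This excludes $\theta>1$, because its derivative at zero would then vanish.

Now let $\theta\le1$ and $\alpha\ge r$, so that (2) defines probability weights. The identity
$$\Big(1+\frac{\theta s}{k-1}\Big)P_j(s)=\frac{\theta j}{k-1}\,P_{j+1}(s)+\Big(1-\frac{\theta j}{k-1}\Big)P_j(s)$$
gives, by induction on $k$,
$$P_k(\theta s)=\sum_{i=1}^ka_i^{(k)}P_{k+1-i}(s).$$
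The Mellin transform of $\beta_{j,\alpha-j}$ is $P_j(s)\Gamma(1+s)\Gamma(\alpha)/\Gamma(\alpha+s)$. So the stated mixture satisfies (15).

(iii) Let $Z\sim RU$ have generator $\varphi$, and put
$$\varphi_0(t)=(1-t^p)_+^{r-1},\qquad h(t)=\big(1-\varphi(t)^{1/(r-1)}\big)^{1/p}.$$
Then $\varphi=\varphi_0\circ h$. By (14), $\varphi(t^{1/p})^{1/(r-1)}$ is the $L^{r-1}$-norm of $(1-t/R^p)_+$, which is convex in $t$ by Minkowski's inequality. Thus $h(t^{1/p})^p$ is concave and vanishes at zero, so $h(t)/t$ is non-increasing.

Since $x_i\le N(x)$, we obtain $h(x_i)\ge x_i\,h(N(x))/N(x)$, and hence $N(h(x))\ge h(N(x))$. Therefore
$$\Pr(U>h(x))\le\Pr(Z>x),\qquad\text{while}\qquad\Pr(U_i>h(x_i))=\Pr(Z_i>x_i)\text{ for all }i.$$
This is the required inequality between the survival copulas. ∎

For $N=\|\cdot\|_1$, part (iii) is the lower bound for Archimedean copulas in [15].

Part (ii) gives the following exact sampler. Its second step is the counting chain of Mai and Wang [14], run up to the rank. Its cost is linear in the number of non-zero entries of $C$.

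**Algorithm 1 (Simulation from $(1-N^q)_+^{\alpha-1}$).**

1. Draw $\xi_1,\dots,\xi_n$, compute $X$ from (11), and set $U=X/N(X)$.
2. Set $J=1$. For $k=2,\dots,r$, increase $J$ by one with probability $\theta J/(k-1)$.
3. Draw $V\sim\beta_{J,\alpha-J}$ and return $V^{1/q}U$.

**Example 1 (Matroids and graphs).** Take a loopless matroid of rank $r$ on $[n]$ and weights $\gamma_k>0$. Let $C$ have one column for each cocircuit $D$, namely $(\gamma_k1_{\{k\in D\}})_k$ scaled to unit $\ell_p$-norm. For generic $t$, an element $k$ leads some column if and only if it is not spanned by the elements $l$ with $t_l/\gamma_l<t_k/\gamma_k$. So $B(t)$ is the greedy basis, and $C$ is matroidal of rank $r$.

For a connected graph, the coordinates are the minimal cuts and $B(t)$ is a minimum spanning tree. With unit weights,
$$N(x)^p=\sum_{\text{edges }k}\ \max_{D\ni k}\frac{x_D^p}{|D|}.$$
Trees give the $\ell_p$-norms, and the triangle gives (5) with $d=3$. The complete graph on $v$ vertices gives dimension $2^{v-1}-1$ and rank $v-1$.

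**Example 2 (Max-infinitely divisible laws).** Let $N$ be as in Theorem 8, and let $\mu$ be any infinite $N$-symmetric measure, with radial measure $\nu$. Let $\eta_1\ge\eta_2\ge\dots$ be the points of a Poisson random measure with mean measure $\nu$. Independently, let $U_{(1)},U_{(2)},\dots$ be iid copies of $U$. By (3), the points $\eta_kU_{(k)}$ form a Poisson random measure with mean measure $\mu$. Hence
$$Y=\max_{k\ge1}\eta_kU_{(k)}$$
is max-infinitely divisible with exponent measure $\mu$. Since $0<U\le\mathbf 1$ and $\eta_k\to0$, the stopping rule of [12, 14] applies: the maximum is final once $\eta_k$ falls below its smallest current coordinate. This simulates $Y$ exactly in finitely many steps.

## Appendix: Proof of Lemma 2

Put $f=-\psi'\ge0$. By merging equal nodes and adding nodes with coefficient zero, we may assume that $t_0,\dots,t_m$ are distinct. Since $L$ annihilates constants, Newton's interpolation formula expresses it through divided differences:
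$$Lg=\sum_{k=1}^mb_k\,k!\,g[t_0,\dots,t_k],\qquad b_1=\sum_j\lambda_jt_j .$$
Put $\|L\|=\sum_k|b_k|$. Each term $k!\,g[t_0,\dots,t_k]$ is a value of $g^{(k)}$ at some point of $[0,h]$.

*A lower bound.* Suppose that $f$ satisfies no non-trivial homogeneous linear differential equation with constant coefficients. Then $\psi',\dots,\psi^{(m)}$ are linearly independent on $\mathbb R$, and hence on some compact interval $J$. So there is $\gamma>0$, independent of $L$, with
$$\int_J\Big|\sum_kb_k\psi^{(k)}(t)\Big|\,\mathrm dt\ge2\gamma\|L\|.$$
On $J$, the function $L\psi(t+\cdot)$ differs from $\sum_kb_k\psi^{(k)}(t)$ by at most a constant times $h\|L\|$, and it is non-negative. Therefore, for small enough $h$,
$$\int_JL\psi(t+\cdot)\,\mathrm dt\ge\gamma\|L\|\qquad\text{for all }L\in\mathcal L_h.\tag{16}$$

*Proof of (i).* Here $f$ is integrable and non-zero. Taking Fourier transforms shows that it satisfies no differential equation as above, so (16) holds. Moreover,
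$$\int_{\mathbb R}L\psi(t+\cdot)\,\mathrm dt=\sum_j\lambda_j\int_{\mathbb R}\big(\psi(t+t_j)-\psi(t)\big)\,\mathrm dt=-\psi(-\infty)\,b_1 .$$
Hence $b_1\le-\gamma'\|L\|$, where $\gamma'=\gamma/\psi(-\infty)$. For $0<q\le\min(1,\gamma'/e)$ we conclude that
$$L(e^{q\,\cdot})\le-\gamma'q\|L\|+e\,q^2\|L\|\le0 .$$

*Proof of (ii).* Let $s_0=\sup\{s\ge0:\int_0^\infty e^{st}f(t)\,\mathrm dt<\infty\}$.

Suppose first that $s_0=\infty$. Then the Laplace transform of $f$ on $[0,\infty)$ is entire. If $f$ satisfied a differential equation as above, this transform would also be rational and vanish at infinity. It would then be zero, and so would $f$. Thus (16) holds. After translating $\psi$, we may assume that $J\subset[2,\infty)$.

For $s\ge1$, put
$$M_s=\int_0^\infty e^{st}\psi(t)\,\mathrm dt\in(0,\infty),\qquad H_s(u)=\int_0^ue^{-s(u-t)}\psi(t)\,\mathrm dt .$$
Then $\int_0^\infty e^{st}\psi(t+u)\,\mathrm dt=M_se^{-su}-H_s(u)$. Since $H_s'=\psi-sH_s$, the first $m$ derivatives of $H_s$ on $[0,1]$ are bounded by $\gamma''s^m$, with $\gamma''$ independent of $s$. Applying $L$ in the variable $u$ and using (16), we get
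$$M_s\,L(e^{-s\,\cdot})\ge\big(\gamma e^{2s}-\gamma''s^m\big)\|L\| .$$
For large $s$, the right side is non-negative for all $L\in\mathcal L_h$. As $g_s(t)=(e^{-st}-1)/s$, this is the claim.

Now suppose that $s_0<\infty$, and take $s=s_0$ and $h=1$. Fix $L\in\mathcal L_1$, and write
$$Lg=-\int_0^1\kappa(u)g'(u)\,\mathrm du,\qquad\kappa(u)=-\sum_j\lambda_j1_{\{u<t_j\}} .$$
Then $\int_0^1\kappa(u)f(t+u)\,\mathrm du\ge0$ for all $t$, and $Lg_s=\int_0^1\kappa(u)e^{-su}\,\mathrm du$. For $\varepsilon,T>0$, define
$$\omega_T(t)=\exp\big(st+\varepsilon T-\varepsilon|t-T|\big),\qquad I_T=\int_0^\infty\omega_T(t)f(t)\,\mathrm dt .$$
By the definition of $s_0$, the integral $I_T$ is finite and tends to infinity as $T\to\infty$. For $u\in[0,1]$,
$$|\omega_T(t-u)-e^{-su}\omega_T(t)|\le(e^\varepsilon-1)\,\omega_T(t),$$
and $\omega_T\le1$ on the negative half-line. Consequently,
$$0\le\int_0^1\kappa(u)\int_u^\infty\omega_T(t-u)f(t)\,\mathrm dt\,\mathrm du\le I_T\Big(Lg_s+(e^\varepsilon-1)\|\kappa\|_{L^1}\Big)+\|\kappa\|_{L^1}\int_0^1f(t)\,\mathrm dt .$$
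Divide by $I_T$, let $T\to\infty$, and then let $\varepsilon\to0$. This gives $Lg_s\ge0$. ∎

## References

[1] P. Capéraà, A.-L. Fougères, C. Genest, Bivariate distributions with given extreme value attractor, *J. Multivariate Anal.* 72 (2000) 30–49.

[2] A. Charpentier, A.-L. Fougères, C. Genest, J.G. Nešlehová, Multivariate Archimax copulas, *J. Multivariate Anal.* 126 (2014) 118–136.

[3] C. Dombry, F. Éyi-Minko, Regular conditional distributions of continuous max-infinitely divisible random fields, *Electron. J. Probab.* 18 (2013).

[4] C. Dombry, M. Ribatet, S. Stoev, Probabilities of concurrent extremes, *J. Amer. Statist. Assoc.* 113 (2018); arXiv:1503.05748.

[5] A.W.M. Dress, W. Wenzel, Valuated matroids: a new look at the greedy algorithm, *Appl. Math. Lett.* 3 (1990) 33–35.

[6] M.L. Eaton, On the projections of isotropic distributions, *Ann. Statist.* 9 (1981) 391–400.

[7] C. Genest, J.G. Nešlehová, L.-P. Rivest, The class of multivariate max-id copulas with $\ell_1$-norm symmetric exponent measure, *Bernoulli* 24 (2018) 3751–3790.

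[8] K. Ghoudi, A. Khoudraji, L.-P. Rivest, Propriétés statistiques des copules de valeurs extrêmes bidimensionnelles, *Canad. J. Statist.* 26 (1998) 187–197.

[9] A. Koldobsky, Positive definite functions and multidimensional versions of random variables, arXiv:0903.1433.

[10] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[11] D. Maclagan, F. Rincón, Tropical ideals, *Compos. Math.* 154 (2018); arXiv:1609.03838.

[12] J.-F. Mai, Exact simulation of reciprocal Archimedean copulas, *Statist. Probab. Lett.* 141 (2018); arXiv:1802.09996.

[13] J.-F. Mai, About the exact simulation of bivariate (reciprocal) Archimax copulas, *Depend. Model.* 10 (2022), doi:10.1515/demo-2022-0102.

[14] J.-F. Mai, R. Wang, Stochastic decomposition for $\ell_p$-norm symmetric survival functions on the positive orthant, *J. Multivariate Anal.* 184 (2021); arXiv:2011.13302.

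[15] A.J. McNeil, J. Nešlehová, Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions, *Ann. Statist.* 37 (2009) 3059–3097.

[16] K. Murota, A. Tamura, On circuit valuation of matroids, *Adv. Appl. Math.* 26 (2001) 192–225.

[17] S.I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.

[18] P. Ressel, Stable tail dependence functions – some basic properties, *Depend. Model.* 10 (2022), doi:10.1515/demo-2022-0114.

[19] Y. Wang, S.A. Stoev, Conditional sampling for spectrally discrete max-stable random fields, *Adv. Appl. Probab.* 43 (2011); arXiv:1005.0312.

[20] D.V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
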